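\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[Rogue waves of all orders in the Ablowitz--Ladik equation]
{\bf Localization and maximal heights of rogue waves on the periodic
waves of the Ablowitz--Ladik equation}
\author{Claude}
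\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the standing and traveling elliptic waves of the focusing
Ablowitz--Ladik equation, with trivial or nontrivial phase. We prove that
a standing wave is modulationally unstable if and only if its frequency is
nonzero, and if and only if a Darboux transformation turns it into a rogue
wave. Every standing or traveling wave outside two explicit families is
shown to support rogue waves of all orders, which return to the background
at the rate $(|n|+|t|)^{-1}$. The maximal height is found for each order.
At the first order it exceeds the values computed by Chen and Pelinovsky.
It follows that perturbations which are arbitrarily small in $\ell^2$ can
reach arbitrarily large amplitudes.
\end{abstract}

\maketitle

\section{Introduction}

Periodic waves of the focusing nonlinear Schr\"odinger (NLS) equation are
unstable to long modulations \cite{DS}. Rogue waves on such backgrounds
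come from Darboux transformations at the end points of the Lax spectrum
\cite{CP18,CPW}, and formulas of higher order are available
\cite{FLT,LS,SF}. The transformation does not always produce a solution
localized in both space and time. For the NLS equation, the outcome is
tied to the direction in which the unstable spectrum leaves the origin
\cite{CPW}.

{\em Which periodic waves of the integrable lattice are unstable, which of
them carry localized rogue waves, and how high can these rogue waves be?}
We study these questions for the Ablowitz--Ladik (AL) equation \cite{AL},
\begin{equation}\label{al}
i\dot u_n+(1+|u_n|^2)(u_{n+1}+u_{n-1})=0,\qquad n\in\mathbb Z,\quad t\in\mathbb R .
\end{equation}

Rogue waves of \eqref{al} on a constant background and their heights were
studied in \cite{AAS,CFL,OY}. Our starting point is the work of Chen and
Pelinovsky \cite{CP} on the two real standing waves, dnoidal and cnoidal.
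They related the linearized equation to squared eigenfunctions, applied
one Darboux transformation, and evaluated the result at $n=t=0$ for one
choice of the eigenfunction. The instability was inferred from numerical
spectra and the localization was shown graphically. They also conjectured
that waves with nontrivial phase exist. Such waves, both standing and
traveling, were constructed by Barashenkov and Smuts \cite{BS}. Formulas
for breathers and rogue waves on theta-function backgrounds of the lattice
were obtained in \cite{LGG}; see the account in \cite{SF}. Adriazola and
Kevrekidis \cite[Lemma 3.5]{AK} bounded the gain of amplitude in one
Darboux step with a real spectral parameter and applied the bound to
solitons on the zero background. We use their bound, extended to complex
parameters.

{\em The present work gives an explicit criterion for localization on all
these elliptic waves, decides exactly when it can be met, and proves
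localization for any number of Darboux steps.} For standing waves we
obtain a necessary and sufficient condition for instability. No
commensurability between the wave and the lattice is assumed. The
criterion is resolved by an inequality between two averages of the wave.
For the higher orders we encode a chain of transformations by a subspace
of power series, an idea borrowed from the Grassmannian description of the
KdV hierarchy \cite{SW}, and show that all such subspaces of a given
codimension have one limit as $|n|+|t|\to\infty$.

The results are stated in Section \ref{sec:2}. Section \ref{sec:3}
describes the waves and proves the inequality for their averages. Section
\ref{sec:4} constructs eigenfunctions near the end points. Section
\ref{sec:5} treats the spectral instability, and Section \ref{sec:6}
treats the rogue waves.

\section{Periodic waves, Darboux transformation, and main results}
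\label{sec:2}

We use the Lax pair of \cite{CP},
\begin{equation}\label{lax}
\varphi_{n+1}=\cU_n\varphi_n,\qquad \dot\varphi_n=\cV_n\varphi_n,\qquad
\cU_n=\frac1{\sqrt{1+|u_n|^2}}
\begin{pmatrix}\lambda&u_n\\-\bar u_n&\lambda^{-1}\end{pmatrix},
\end{equation}
where, with $\sigma_3=\operatorname{diag}(1,-1)$,
\[
\cV_n=i\Big(\frac{\lambda^2+\lambda^{-2}}2+\re(u_n\bar u_{n-1})\Big)\sigma_3
+i\begin{pmatrix}0&\lambda u_n-\lambda^{-1}u_{n-1}\\
\lambda^{-1}\bar u_n-\lambda\bar u_{n-1}&0\end{pmatrix}.
\]
A {\em profile} is a complex solution of
\begin{equation}\label{prof}
(1+|U_n|^2)(U_{n+1}+U_{n-1})=2\omega U_n,\qquad \omega\in\mathbb R .
\end{equation}
It gives the standing wave $U_ne^{2i\omega t}$. We write
\[
r_n=|U_n|^2,\quad \rho_n=1+r_n,\quad U_n\bar U_{n-1}=x_n+iy,\quad
I=(\omega-x_n)^2+r_n+r_{n-1}.
\]
The numbers $y$ and $I$ do not depend on $n$, since the invariants of
\cite[Lemma 1]{CP} are $F_0=-2y$ and $F_1=\omega^2-y^2-I$. Lemma
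\ref{lem-prof} below gives $\gamma_1\ge\gamma_2\ge0$ and
$\chi\in\mathbb R$ such that
\begin{equation}\label{Q}
\begin{split}
Q(\tau)&:=\cosh^2\tau-2\omega\cosh\tau-2iy\sinh\tau+I\\
&=\big(\cosh(\tau-i\chi)-\cosh\gamma_1\big)\big(\cosh(\tau+i\chi)-\cosh\gamma_2\big).
\end{split}
\end{equation}
We set $\sigma=\sin^2\chi$ and
\[
R=\frac{\cosh\gamma_1+\cosh\gamma_2}2,\qquad
d=\frac{\cosh\gamma_1-\cosh\gamma_2}2,\qquad
r_\pm=\sinh^2\frac{\gamma_1\pm\gamma_2}2 .
\]
We call the profile {\em periodic} if $\gamma_1>0$ and
$(d,\sigma)\ne(0,0)$. This excludes only the zero solution and the solitary
waves. For a periodic profile, $r_n$ samples the function
\begin{equation}\label{r}
r(\xi)=r_+-(r_+-r_-)\sn^2(\xi;k),\qquad k^2=\frac{r_+-r_-}{r_++\sigma},
\end{equation}
at equally spaced points. The mean over its period $2K(k)$ is denoted by
$\av{\cdot}$. Dnoidal waves have $\sigma=0$, cnoidal waves have $d=0$,
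constant-amplitude waves have $\gamma_2=0$, and $F_0\neq0$ exactly when
$d\sigma\ne0$.

A {\em periodic wave} with parameters $(\gamma_1,\gamma_2,\chi,\kappa)$ is
a solution $u_n(t)=e^{i\kappa n}U_n(t)$ of \eqref{al} such that $U(t)$ is,
for every $t$, a periodic profile with parameters
$(\gamma_1,\gamma_2,\chi)$. The standing waves correspond to $\kappa=0$,
and general $\kappa\in\mathbb R$ gives the traveling waves of \cite{BS}.
The {\em end points} of the wave are
\[
\lambda_j=e^{(\tau_j+i\kappa)/2},\qquad \tau_1=\gamma_1+i\chi,\quad
\tau_2=\gamma_2-i\chi,
\]
where $\lambda_2$ is omitted if $\gamma_2=0$. A {\em rogue wave} is a
solution $\hat u$ such that $\hat u_n(t)-\tilde u_n(t)\to0$ as
$|n|+|t|\to\infty$ for a periodic wave $\tilde u\neq\hat u$ with the given
parameters.

The following lemma restates the one-fold Darboux transformation (DT) of
\cite[Lemma 7]{CP}.

\begin{lemma}\label{lem-DT}
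Let $u$ solve \eqref{al} and let $\psi=(\psi_1,\psi_2)^{\rm T}\ne0$ solve
\eqref{lax} at $\lambda=\lambda_0$, where $|\lambda_0|^2=e^\gamma$. At each
$(n,t)$ put
\[
a=-\frac{\lambda_0}{\bar\lambda_0}\,
\frac{e^\gamma|\psi_1|^2+|\psi_2|^2}{|\psi_1|^2+e^\gamma|\psi_2|^2},\qquad
b=-\frac{2\lambda_0\psi_1\bar\psi_2\sinh\gamma}{|\psi_1|^2+e^\gamma|\psi_2|^2},
\]
\[
\cD(\lambda)=\frac1{\sqrt{|a|}}
\begin{pmatrix}\lambda+a\lambda^{-1}&b\\-\bar b&\bar a\lambda+\lambda^{-1}\end{pmatrix}.
\]
Then $\hat u=(u-b)/\bar a$ solves \eqref{al}, and $\cD$ maps solutions of
\eqref{lax} for $u$ to solutions of \eqref{lax} for $\hat u$.
\end{lemma}

We take $\gamma>0$ throughout. Indeed, $\gamma=0$ only changes the phase
of $u$, and the data $1/\bar\lambda_0$, $(\bar\psi_2,-\bar\psi_1)^{\rm T}$
give the same $\hat u$ as $\lambda_0$, $\psi$. The kernel of
$\cD(\lambda_0)$ is $\mathbb C\psi$. The determinant of $\cD$ is
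independent of $(n,t)$, and its zeros $\pm\lambda_0$,
$\pm1/\bar\lambda_0$ are simple. Both $\cD$ and $\hat u$ depend smoothly
on the line $\mathbb C\psi$. We identify this line with the point
\[
Z=\frac{|\lambda_0\psi_1|^2-|\psi_2|^2}{|\lambda_0\psi_1|^2+|\psi_2|^2},\qquad
\Xi=\frac{2\lambda_0\psi_1\bar\psi_2}{|\lambda_0\psi_1|^2+|\psi_2|^2}
\]
of the sphere $Z^2+|\Xi|^2=1$, so that
\begin{equation}\label{DT}
\hat u=-\frac{\lambda_0}{\bar\lambda_0}\big[u\cosh\gamma+(\Xi-uZ)\sinh\gamma\big].
\end{equation}

The criterion for localization involves two complete elliptic integrals,
$\av r$ and $M=R\av{(1+r)^{-1}}$. Let $B=R-M\cos^2\chi$ and
\[
G_{11}=d^2+\sigma(RM-1),\qquad G_{12}=dB,\qquad G_{22}=RB-\sigma-\av r .
\]
With the upper sign for $j=1$ and the lower sign for $j=2$, define
\begin{equation}\label{Delta}
\Delta_j=(G_{11}\pm G_{12})\cos\kappa\cos\chi-(G_{12}\pm G_{22})\sin\kappa\sin\chi .
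\end{equation}
We call $\lambda_j$ {\em admissible} if $\Delta_j\ne0$.

\begin{theorem}\label{th-1}
For a standing periodic wave $u_n=U_ne^{2i\omega t}$, the following are
equivalent:
\begin{itemize}
\item[(i)] $\omega\neq0$;
\item[(ii)] the spectrum of the linearization in $\ell^2$ is not contained
in $i\mathbb R$;
\item[(iii)] some one-fold DT of $u$ is a rogue wave.
\end{itemize}
In this case $\lambda_1$ is admissible, and the spectrum contains an arc
which crosses $i\mathbb R$ transversally at the origin. Moreover, a
one-fold DT of $u$ is a rogue wave if and only if
$\lambda_0=\pm\lambda_j$ for an admissible $\lambda_j$ and $\psi$ is
unbounded.
\end{theorem}

A {\em chain of type} $(N_1,N_2)$ is a sequence of one-fold DTs, of which
$N_j$ are made at $\lambda_j$, in any order. Each step uses an arbitrary
nonzero solution of \eqref{lax} for the current potential. The
{\em order} of the chain is $N_1+N_2$.

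\begin{theorem}\label{th-2}
A standing or traveling periodic wave $u$ has an admissible end point if
and only if $\re\lambda_j^2\neq0$ for at least one of its end points. Let
$\hat u$ be obtained from $u$ by any chain which uses only admissible end
points. Then there are a constant $C$ and a periodic wave $\tilde u$ with
the same parameters as $u$ such that
\begin{equation}\label{decay}
|\hat u_n(t)-\tilde u_n(t)|\le\frac{C}{1+|n|+|t|},\qquad n\in\mathbb Z,\quad t\in\mathbb R .
\end{equation}
The wave $\tilde u$ does not depend on the eigenfunctions used in the chain.
\end{theorem}

\begin{theorem}\label{th-3}
Every chain of type $(N_1,N_2)$ satisfies
\begin{equation}\label{bound}
\arsinh|\hat u_n(t)|\le\arsinh|u_n(t)|+N_1\gamma_1+N_2\gamma_2 .
\end{equation}
The eigenfunctions can be chosen to give equality at any prescribed point
$(n_0,t_0)$. For a fixed order of the steps they are unique up to constant
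factors if $u_{n_0}(t_0)\ne0$. The maximum of $|\hat u_n(t)|$ over all such
chains and all periodic waves with the given parameters equals
\begin{equation}\label{height}
\sinh\Big[\big(N_1+\tfrac12\big)\gamma_1+\big(N_2+\tfrac12\big)\gamma_2\Big].
\end{equation}
\end{theorem}

These theorems have two consequences. The first is a strong form of
nonlinear instability.

\begin{corollary}\label{cor-1}
Let $\lambda_j$ be an admissible end point of a periodic wave $u$. For
every $N\ge1$ there is a rogue wave $\hat u$ of order $N$ such that
\[
\|\hat u(t)-u(t)\|_{\ell^2}\le C_N(1+|t|)^{-1/2},\qquad
\sup_{n,t}|\hat u_n(t)|\ge\sinh(N\gamma_j).
\]
\end{corollary}

The second concerns the standing waves of \cite{CP},
\begin{equation}\label{dncn}
U_n=\frac{\sn\alpha}{\cn\alpha}\dn(\alpha n),\quad 0<\alpha<K,\qquad
U_n=\frac{k\sn\alpha}{\dn\alpha}\cn(\alpha n),\quad 0<\alpha<2K,
\end{equation}
with modulus $k\in(0,1)$ and $k'=\sqrt{1-k^2}$. The magnification factor
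is the ratio $\max|\hat u|/\max|U|$.

\begin{corollary}\label{cor-2}
Both end points of the waves \eqref{dncn} are admissible, except for the
cnoidal wave with $\alpha=K$. The largest magnification factors of the
first-order rogue waves are
\begin{equation}\label{magn}
\mathcal M_{\rm dn}=\frac{2k^2}{\dn\alpha\mp k'}\mp k',\qquad
\mathcal M_{\rm cn}=\frac2{\dn\alpha},
\end{equation}
with the upper sign for $\lambda_1$ and the lower sign for $\lambda_2$.
\end{corollary}

\begin{remark}
The factors in \cite{CP} are $1+(1\pm k')/\dn\alpha$ and $1+1/\dn\alpha$.
They belong to a particular eigenfunction, and they fall short of
\eqref{magn} by the positive amounts
\[
\frac{(1\pm k')(1-\dn\alpha)(\dn\alpha\pm k')}{\dn\alpha\,(\dn\alpha\mp k')}
\qquad\text{and}\qquad\frac{1-\dn\alpha}{\dn\alpha}.
\]
The differences vanish in the continuum limit $\alpha\to0$. As $k\to0$,
our factor for $\lambda_1$ tends to $3+4\tan^2\alpha$, the value for the
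discrete Peregrine solution \cite{AAS,OY}, while the earlier factor tends
to $3$. The cnoidal wave with $\alpha=K$ has $\omega=0$, so it is an
exception to the instability reported in \cite{CP}.
\end{remark}

\begin{remark}
The waves without an admissible end point form two families. One consists
of the standing waves with $\omega=0$. The other has
$\sin\chi=\cos\kappa=0$ and consists of the dnoidal waves of the discrete
mKdV equation multiplied by $(\pm i)^n$ and a constant phase. These were
found numerically to be stable within that equation \cite{CP23}. We do not
prove their stability. Our only nonexistence statement is the one in
Theorem \ref{th-1}, which concerns one-fold DTs of standing waves.
\end{remark}

\section{Periodic waves and their averages}
\label{sec:3}

Here we recover the waves of \cite{BS} in terms of the spectral
parameters, and then decide which end points are admissible. For a profile
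$U$ let
\[
L_n(\tau)=\begin{pmatrix}
\cosh\tau+x_n-\omega& e^{\tau/2}U_n-e^{-\tau/2}U_{n-1}\\
e^{-\tau/2}\bar U_n-e^{\tau/2}\bar U_{n-1}&\omega-x_n-\cosh\tau
\end{pmatrix}.
\]
Its square is $Q(\tau)$ times the identity. The first lemma describes the
profiles.

\begin{lemma}\label{lem-prof}
The factorization \eqref{Q} holds, and
\begin{equation}\label{par}
\omega=R\cos\chi,\qquad y=d\sin\chi,\qquad I=R^2-d^2-\sigma .
\end{equation}
A profile which is not periodic is zero or a solitary wave. A periodic
profile has $r_n=r(\alpha n+\xi_0)$ and $x_n=x(\alpha n+\xi_0)$, where $x$
is continuous and $2K$-periodic and $\sn^2\alpha=(r_++\sigma)/(1+r_+)$.
All values of the parameters and of $\xi_0$ occur. Finally,
\begin{equation}\label{mean}
\beta:=M\cos\chi=\omega-\av x,\qquad
\sup_{n_1<n_2}\Big|\sum_{n_1\le n<n_2}\Big(\frac{\omega}{\rho_n}-\beta\Big)\Big|<\infty .
\end{equation}
\end{lemma}

\begin{proof}
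For $\tau\in i\mathbb R$ the matrix $L_n$ is Hermitian, so $Q\ge0$. By the
Fej\'er--Riesz theorem, $Q=c\prod_{j=1,2}(e^\tau-z_j)(e^{-\tau}-\bar z_j)$
with $c>0$ and $|z_1|\ge|z_2|\ge1$. The coefficient of $e^{2\tau}$ gives
$4c\bar z_1\bar z_2=1$. Hence $z_1=e^{\gamma_1+i\chi}$ and
$z_2=e^{\gamma_2-i\chi}$, which is \eqref{Q}. Expanding the product gives
\eqref{par}. We also note that
\begin{equation}\label{rpm}
r_+r_-=d^2,\qquad(1+r_+)(1+r_-)=R^2,\qquad r_++r_-=R^2-d^2-1 .
\end{equation}

Let $P(r)=(r_+-r)(r-r_-)(r+\sigma)$. As polynomials in $r$,
\begin{equation}\label{chord}
[\omega r-(1+r)x_n]^2-(1+r)(r-r_n)(r-r_{n-1})=P(r).
\end{equation}
Indeed, by \eqref{par} and \eqref{rpm}, both sides begin with
$-r^3+(I-1)r^2$, equal $-y^2$ at $r=0$, and equal $\omega^2$ at $r=-1$.
Thus $Y_n=\omega r_n-\rho_nx_n$ satisfies $Y_n^2=P(r_n)$. Multiplying
\eqref{prof} by $\bar U_n$ gives
\begin{equation}\label{xx}
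\rho_n(x_n+x_{n+1})=2\omega r_n .
\end{equation}

If $\gamma_1=0$, then $P(r_n)\ge0$ forces $U=0$. Let $\gamma_1>0$ and
$d=\sigma=0$. A nonzero value $U_n$ has $r_n\le r_+$, and it determines
$U_{n-1}$ once the sign of $Y_n$ is chosen. Both choices are realized by
the solitary waves
$(\cos\chi)^n\sinh\gamma_1\operatorname{sech}(\gamma_1n+\xi_0)$ times a
constant phase.

Now let the profile be periodic. Then $P(r_n)\ge0$ gives
$r_n\in[r_-,r_+]$. The only other possibility is $r_n=\sigma=0<d$, and it
would give $I\ge\omega^2=R^2$, contrary to \eqref{par}. Conversely, a
point $(r,Y)$ with $r>0$ and $Y^2=P(r)$ defines $x$ through
$Y=\omega r-(1+r)x$. The profile with $U_0=\sqrt r$ and
$\bar U_{-1}=(x+iy)/U_0$ then has the invariants \eqref{par}. If
$\gamma_2=0$, then $r_n$ and $x_n$ are constant and \eqref{mean} follows
from \eqref{xx}.

If $\gamma_2>0$, the cubic $Y^2=P(r)$ is nonsingular. Parametrize it by
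\[
r=\tfrac13(r_++r_--\sigma)-\wp(s),\qquad Y=\tfrac12\wp'(s).
\]
On the oval $r_-\le r\le r_+$ this is \eqref{r}, with
$\xi=\sqrt{r_++\sigma}\,\re s$. The point $(-1,-\omega)$ lies on the
unbounded branch and has a real parameter $-s_*$. The number
$\alpha=\sqrt{r_++\sigma}\,s_*$ satisfies
$\sn^2\alpha=(r_++\sigma)/(1+r_+)$. By \eqref{chord} and \eqref{xx}, the
line $Y=\omega r-(1+r)x_n$ meets the cubic at $(-1,-\omega)$, $(r_n,Y_n)$
and $(r_{n-1},-Y_{n-1})$. By the group law, the parameter of $(r_n,Y_n)$
increases by $s_*$ at each step. In particular, a point of the oval with
$r=0$ is reached by shifting a profile.

The addition formula for the Weierstrass zeta function gives the slope of
the line:
\[
\omega-x=\zeta(s)-\zeta(s-s_*)-\zeta(s_*).
\]
Along the oval, $\zeta$ is a linear function plus a periodic one. Hence
\[
\omega-x(\xi)=\omega-\av x+g(\xi)-g(\xi-\alpha)
\]
with $g$ continuous and $2K$-periodic. By \eqref{xx},
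\[
\frac{\omega}{1+r(\xi)}=\omega-\av x+\frac{g(\xi+\alpha)-g(\xi-\alpha)}2 .
\]
Averaging this identity, and summing it along the lattice, gives
\eqref{mean}.
\end{proof}

To describe the time dependence, we substitute
\begin{equation}\label{gauge}
u_n=e^{i\kappa n}U_n,\qquad \varphi_n=e^{i\kappa(2n-1)\sigma_3/4}f_n,\qquad
\lambda=e^{(\tau+i\kappa)/2}
\end{equation}
into \eqref{lax}. The result is $f_{n+1}=\cU^0_nf_n$,
$\dot f_n=\cV^0_nf_n$. Here $\cU_n^0$ is $\cU_n$ with $(u_n,\lambda)$
replaced by $(U_n,e^{\tau/2})$, and
$\cV^0_n=i(L_n+\omega\sigma_3)\cos\kappa+W_n\sin\kappa$ with
\[
W_n=\begin{pmatrix}-\sinh\tau-iy&-e^{\tau/2}U_n-e^{-\tau/2}U_{n-1}\\
e^{-\tau/2}\bar U_n+e^{\tau/2}\bar U_{n-1}&\sinh\tau+iy\end{pmatrix}.
\]

\begin{lemma}\label{lem-time}
For every $\kappa$, each periodic profile is the initial value $U(0)$ of a
periodic wave. The phase $\xi_0$ moves with the constant speed
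$2\sqrt{r_++\sigma}\,\sin\kappa$, and
\begin{equation}\label{Leq}
L_{n+1}\cU^0_n=\cU^0_nL_n,\qquad \dot L_n=[\cV^0_n,L_n].
\end{equation}
\end{lemma}

\begin{proof}
On profiles, \eqref{al} reads
$\dot U_n=2i\omega U_n\cos\kappa-v_n\sin\kappa$, where
\[
v_n=\rho_n(U_{n+1}-U_{n-1})=2\omega U_n-2\rho_nU_{n-1}=2\rho_nU_{n+1}-2\omega U_n .
\]
The linearization of \eqref{prof}, applied to $v$, equals
\[
2U_n\big[2\omega(x_{n+1}-x_n)-\rho_n(r_{n+1}-r_{n-1})\big].
\]
This vanishes, as one sees on multiplying \eqref{prof} by
$\bar U_{n+1}-\bar U_{n-1}$ and taking the real part. The vector field is
therefore tangent to the set of profiles, which is parametrized by
$(U_0,U_{-1})\in\mathbb C^2$.

The first equation in \eqref{Leq} is the compatibility condition of
\eqref{lax} for a standing wave. In the second, the terms with
$\cos\kappa$ describe the rotation of the phase. Along $\dot U=-v$, both
$\dot L_n$ and $[W_n,L_n]$ have the $(1,1)$ entry $2(r_{n-1}-r_n)$ and the
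$(1,2)$ entry
\[
2e^{\tau/2}(\rho_nU_{n-1}-\omega U_n)+2e^{-\tau/2}(\rho_{n-1}U_n-\omega U_{n-1}).
\]
Both are traceless, and Hermitian for $\tau\in i\mathbb R$, so they
coincide. Thus $Q$ is conserved, and the solution is bounded and global.
Finally, $\dot r_n=-4Y_n\sin\kappa$ and $\dot Y_n=-2P'(r_n)\sin\kappa$,
which means $\dot s=2\sin\kappa$.
\end{proof}

The next lemma contains the inequalities behind the criterion
\eqref{Delta}.

\begin{lemma}\label{lem-G}
Every periodic profile has $G_{11}>0$ and $G_{12}\ge0$. In addition:
\begin{itemize}
\item[(a)] if $\gamma_2=0$, then $G_{11}=G_{12}=G_{22}$;
\item[(b)] if $\gamma_2>0$ and $\sigma=0$, then $G_{11}<G_{12}$;
\item[(c)] if $\gamma_2>0$ and $\sigma>0$, then $G_{11}G_{22}>G_{12}^2$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $B=R\av{(r+\sigma)/(1+r)}>0$, so $G_{12}\ge0$. By \eqref{rpm},
$R^2\ge1+r(\xi)$. Hence $RM\ge1$, strictly if $r$ is not constant. If
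$d=0$, then $\sigma>0$ and $r$ is not constant. Thus $G_{11}>0$ in all
cases. In case (a), $d=R-1=r_+$ and $M=1$, and all three quantities equal
$r_+(r_++\sigma)$.

Let $\gamma_2>0$ and $\cos\chi\ne0$. The function
$q(\xi)=R-(\omega-x(\xi))\cos\chi$ has mean $B$ by \eqref{mean}. Putting
$r=-\sigma$ in \eqref{chord} gives
\[
q(\xi)^2=(r(\xi)+\sigma)(r(\xi-\alpha)+\sigma).
\]
So $q$ has no zeros and is positive. Since $r+\sigma=(r_++\sigma)\dn^2\xi$
and $\dn\xi\,\dn(\xi+K)=k'$, we obtain
\[
q(\xi)q(\xi+K)=q_*^2:=(r_++\sigma)(r_-+\sigma)=\sigma R^2+(d^2-\sigma)\cos^2\chi .
\]
By \eqref{xx}, $x$ is not constant, and so neither is $q$. The inequality
of arithmetic and geometric means gives $B>q_*$. For $\sigma=0$ this reads
$B>d$, which proves (b).

The definition of $I$ gives $\av{(\omega-x)^2}=I-2\av r$, and hence
\[
\av{q^2}=R^2+(I-2\av r-2RM)\cos^2\chi .
\]
The Cauchy--Schwarz inequality for $\frac12[q(\xi)+q(\xi+K)]$ now yields
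\[
B^2\le\tfrac12\big(\av{q^2}+q_*^2\big)=RB-(\sigma+\av r)\cos^2\chi .
\]
Since $R-B=M\cos^2\chi$, this is equivalent to
\begin{equation}\label{key}
\sigma+\av r\le MB .
\end{equation}
By continuity in $\chi$, \eqref{key} holds for $\cos\chi=0$ as well. It
says that $G_{22}\ge B(R-M)$. Using \eqref{rpm}, we find
\begin{align*}
G_{11}G_{22}-G_{12}^2&\ge\sigma B\big[(RM-1)(R-M)-d^2M\big]\\
&=\frac{\sigma B}{R}\,\big[(1+r_+)M-R\big]\big[R-(1+r_-)M\big].
\end{align*}
Both brackets in the last line are positive because $r$ is not constant.
This proves (c).
\end{proof}

\begin{corollary}\label{cor-adm}
A periodic wave has an admissible end point if and only if
$\re\lambda_j^2\ne0$ for one of its end points. For a standing wave,
$\lambda_1$ is admissible if $\omega\ne0$, and no end point is admissible
if $\omega=0$.
\end{corollary}

\begin{proof}
Put $c_1=\cos\kappa\cos\chi$ and $c_2=-\sin\kappa\sin\chi$, so that
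$\re\lambda_j^2=e^{\gamma_j}(c_1\pm c_2)$. In case (a) of Lemma
\ref{lem-G}, $\Delta_1=2G_{11}(c_1+c_2)$. In case (b), $c_2=0$ and each
$\Delta_j$ is a nonzero multiple of $c_1$. In case (c), the linear map
$(c_1,c_2)\mapsto(\Delta_1,\Delta_2)$ is invertible. For $\kappa=0$ we
have $\Delta_j=(G_{11}\pm G_{12})\,\omega/R$.
\end{proof}

\begin{remark}
The difference $G_{11}-G_{12}$ is negative for dnoidal profiles and
positive for cnoidal profiles. Hence $\lambda_2$ fails to be admissible
for some standing waves with $\omega\neq0$ and $F_0\ne0$. This is the
lattice counterpart of the degeneration found in \cite{CPW}.
\end{remark}

\section{Eigenfunctions near the end points}
\label{sec:4}

Here we construct Floquet solutions of \eqref{lax} with bounds that are
uniform in $(n,t)$. Fix an end point $\lambda_j$. The derivative
\begin{equation}\label{Qprime}
Q'(\tau_j)=\sinh\gamma_j\,\big[\cosh(\gamma_j\pm2i\chi)-\cosh\gamma_{3-j}\big]
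\end{equation}
is nonzero. Thus $Q(\tau)=\mu^2$ defines even analytic functions
$\tau(\mu)$ and $\lambda(\mu)$ with $\tau(0)=\tau_j$ and
$\lambda(0)=\lambda_j$. With $\nu=I-2\av r$, we define odd functions $p$
and $\Omega$ by
\[
p'(\mu)=\frac{\cosh\tau-\beta}{Q'(\tau)},\qquad
\Omega'(\mu)=i\cos\kappa+\frac{\nu-\cosh^2\tau-Q(\tau)}{Q'(\tau)}\sin\kappa .
\]

\begin{lemma}\label{lem-floq}
In a disc $|\mu|<\delta$, system \eqref{lax} with $\lambda=\lambda(\mu)$
has a solution
\begin{equation}\label{floq}
\varphi_n(t,\mu)=e^{np(\mu)+t\Omega(\mu)}\,\Phi_n(t,\mu),
\end{equation}
where $\Phi$ is analytic in $\mu$ and bounded uniformly in $(n,t,\mu)$.
The function $\mu^{-1}\det[\Phi(\mu),\Phi(-\mu)]$ is independent of $(n,t)$
and nonzero at $\mu=0$. The vector $f_n$ given by \eqref{gauge} satisfies
$L_nf_n=\mu f_n$.
\end{lemma}

\begin{proof}
The change of variables \eqref{gauge} is unitary, so we work with $f$. The
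matrices $L=L_n(t,\tau)$ are uniformly bounded for $\tau$ near $\tau_j$.
At $\tau_j$ they are nilpotent, and their norms are bounded below because
$\tr(L\partial_\tau L)=Q'\ne0$. For each $(n,t)$ choose a unit vector
$\mathbf e$ orthogonal to $\ker L(\tau_j)$. Then
$|\det[L\mathbf e,\mathbf e]|\ge c>0$ on a disc $|\mu|\le\delta$, with $c$
and $\delta$ independent of $(n,t)$. The vector $\Psi(\mu)=(L+\mu)\mathbf e$
spans $\ker(L-\mu)$, and
\begin{equation}\label{wr}
\det[\Psi(\mu),\Psi(-\mu)]=-2\mu\det[L\mathbf e,\mathbf e].
\end{equation}

Let $f$ be the solution equal to $\Psi$ at $n=t=0$. By \eqref{Leq},
$Lf=\mu f$ everywhere. Hence $f=\Gamma\Psi$ with a scalar
$\Gamma=\Gamma_n(t,\mu)$ that is analytic and nonzero for $|\mu|\le\delta$.
The Wronskian $\det[f(\mu),f(-\mu)]$ is independent of $(n,t)$. By
\eqref{wr}, it has a simple zero at $\mu=0$, and $\Gamma_n(t,0)$ is
uniformly bounded.

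On the circle $|\mu|=\delta$ we have, uniformly in $(n,t)$,
\[
E_n(t):=\frac{\det[\partial_\mu f(\mu),f(-\mu)]}{\det[f(\mu),f(-\mu)]}
=\frac{\partial_\mu\Gamma}{\Gamma}+O(1).
\]
The projection onto $f(\mu)$ along $f(-\mu)$ is $(L+\mu)/(2\mu)$, and
$\partial_\mu=(2\mu/Q')\partial_\tau$. We differentiate the linear system
in $\mu$ and use $\det\cU^0_n=1$ and $\tr\cV^0_n=0$. This gives
\begin{align*}
Q'\,(E_{n+1}-E_n)&=\tr\big(L_n(\cU_n^0)^{-1}\partial_\tau\cU^0_n\big)
=\cosh\tau-\frac{\omega}{\rho_n},\\
Q'\,\dot E_n&=\tr(L_n\partial_\tau\cV^0_n)
=iQ'\cos\kappa+\big[(\omega-x_n)^2-\cosh^2\tau-Q\big]\sin\kappa .
\end{align*}
If $\sin\kappa\ne0$, Lemma \ref{lem-time} shows that $(\omega-x_n)^2$ is
periodic in $t$ with mean $\nu$. Together with \eqref{mean}, this gives
$E_n(t)=np'+t\Omega'+O(1)$.

The analytic function $\partial_\mu\Gamma/\Gamma-np'-t\Omega'$ is therefore
uniformly bounded on the circle, and by the maximum principle also in the
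disc. Integration from $\mu=0$ shows that $\Gamma e^{-np-t\Omega}$ is
uniformly bounded. The claim about $\det[\Phi(\mu),\Phi(-\mu)]$ follows
because $p$ and $\Omega$ are odd.
\end{proof}

Since $\lambda'(0)=0$, the solutions of \eqref{lax} at $\lambda_j$ are
spanned by
\begin{equation}\label{basis}
\Phi_n(t,0)\quad\text{and}\quad X\Phi_n(t,0)+\partial_\mu\Phi_n(t,0),
\qquad X=np'(0)+t\Omega'(0).
\end{equation}
At $\mu=0$, the vectors $\Phi$ and $\partial_\mu\Phi$ are bounded and have
a constant nonzero determinant. The next lemma shows that admissibility
means growth of $X$ in all directions.

\begin{lemma}\label{lem-X}
We have
\[
|Q'(\tau_j)|^2\im\big(\overline{p'(0)}\,\Omega'(0)\big)=2\Delta_j\sinh\gamma_j .
\]
In particular, $|X|\ge c(|n|+|t|)$ with $c>0$ if $\lambda_j$ is admissible.
\end{lemma}

\begin{proof}
Put $C=\cosh\gamma_j=R\pm d$, $S=\sinh\gamma_j$ and
$z=\cosh\tau_j=C\cos\chi\pm iS\sin\chi$. The left-hand side equals
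\[
\cos\kappa\,\re\big[Q'(\tau_j)(\bar z-\beta)\big]
+\sin\kappa\,\im\big[(\nu-z^2)(\bar z-\beta)\big].
\]
By \eqref{Qprime} and $\beta=M\cos\chi$, the real part here is
\[
S\cos\chi\,\big[(\pm2d-2\sigma C)(C-M)+2\sigma S^2\big]
=2S(G_{11}\pm G_{12})\cos\chi .
\]
Since $|z|^2=C^2-\sigma$ and $R^2-d^2+C^2=2RC$, the imaginary part is
\begin{align*}
-\big(\nu+|z|^2-2\beta\re z\big)\im z&=\mp2S\,(CB-\sigma-\av r)\sin\chi\\
&=-2S(G_{12}\pm G_{22})\sin\chi .\qedhere
\end{align*}
\end{proof}

\section{Modulational instability of the standing waves}
\label{sec:5}

Here we prove the spectral part of Theorem \ref{th-1}. For
$u_n=e^{2i\omega t}(U_n+v_n)$, the linearized equation is
\begin{equation}\label{lin}
i\dot v_n-2\omega v_n+\rho_n(v_{n+1}+v_{n-1})
+(U_{n+1}+U_{n-1})(U_n\bar v_n+\bar U_nv_n)=0 .
\end{equation}
Together with its conjugate, it has the form
$\partial_t(v,\bar v)=\mathcal A(v,\bar v)$, where $\mathcal A$ is a
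bounded difference operator on $\ell^2(\mathbb Z,\mathbb C^2)$.

We use the squared eigenfunctions of \cite[Corollary 1]{CP}. Suppose that
$e^{i\mu t}e^{i\omega t\sigma_3}(\mathsf p_n,\mathsf q_n)^{\rm T}$ solves
\eqref{lax}, with $\mathsf p_n,\mathsf q_n$ independent of $t$. Then
\[
V_n=\lambda\mathsf p_n^2+U_n\mathsf p_n\mathsf q_n,\qquad
\tilde V_n=-\lambda^{-1}\mathsf q_n^2+\bar U_n\mathsf p_n\mathsf q_n
\]
satisfy $\mathcal A(V,\tilde V)=2i\mu(V,\tilde V)$ at every site.

\begin{lemma}\label{lem-spec}
If $\omega=0$, the spectrum of $\mathcal A$ lies in $i\mathbb R$. If
$\omega\ne0$, it contains an analytic arc
\[
\Lambda(\theta)=-\frac{2Q'(\tau_1)}{\cosh\tau_1-\beta}\,\theta+O(\theta^3),
\qquad\theta\in(-\theta_0,\theta_0),
\]
with $\re\Lambda'(0)\ne0$.
\end{lemma}

\begin{proof}
If $\omega=0$, then $U_{n+1}+U_{n-1}=0$. By \eqref{lin}, $\mathcal A$ is
skew-adjoint in the equivalent norm with the weight $1/\rho_n$.

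Let $\omega\ne0$ and $j=1$. Since $\kappa=0$, we have $\Omega=i\mu$, and
the solution \eqref{floq} has the separated form required above. Corollary
\ref{cor-adm} and Lemma \ref{lem-X} give $\re p'(0)\neq0$. For small real
$\theta$ we solve $p(\mu)=i\theta$ and put $\Lambda=2i\mu$. This is the
stated arc.

By Lemma \ref{lem-floq}, the pair $(V,\tilde V)$ is bounded. To see that
it is nonzero, write
\[
V_n=\sqrt{\rho_n}\,\mathsf p_n\mathsf p_{n+1},\qquad
\tilde V_n=-\sqrt{\rho_n}\,\mathsf q_n\mathsf q_{n+1}.
\]
Both vanish only if $\cU_n$ maps one coordinate axis to the other, which
is impossible since its diagonal entries are nonzero. If
$(V,\tilde V)\in\ell^2$, then $\Lambda$ is an eigenvalue. Otherwise, the
truncations of $(V,\tilde V)$ to $|n|\le N$ have norms tending to infinity,
while their images under $\mathcal A-\Lambda$ stay bounded. In both cases
$\Lambda$ belongs to the spectrum.
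\end{proof}

\section{Localization and heights of rogue waves}
\label{sec:6}

Here we compare an arbitrary chain with the chain of {\em background
steps}, by which we mean DTs at $\lambda_j$ with $\psi=\Phi_n(t,0)$. If
$\lambda_j$ is admissible, this is the only bounded solution up to a
factor, by \eqref{basis} and Lemma \ref{lem-X}.

\begin{lemma}\label{lem-back}
A background step maps a periodic wave to a periodic wave with the same
parameters.
\end{lemma}

\begin{proof}
Let $\kappa=0$. Then $e^{-i\omega t\sigma_3}\psi$ is independent of $t$,
so $\hat u_n=\tilde U_ne^{2i\omega t}$ for a profile $\tilde U$. The matrix
$e^{-i\omega t\sigma_3}\cD e^{i\omega t\sigma_3}$ is also independent of
$t$. The time equation in \eqref{lax} then gives
$\tilde L_n\cD=\cD L_n$, so $Q$ is unchanged.

For general $\kappa$, fix $t$. In the variables \eqref{gauge}, $\psi$ spans
$\ker L_n(\tau_j)$, which depends only on the profile $U(t)$. Formula
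\eqref{DT} gives $\hat u_n(t)=e^{i\kappa(n+1)}\tilde U_n(t)$, where
$\tilde U(t)$ is the profile obtained from $U(t)$ in the case $\kappa=0$.
\end{proof}

The next lemma explains why the choice of eigenfunctions has no effect far
from the origin.

\begin{lemma}\label{lem-attr}
Let $\ell\geq1$ and let $\cH$ be an $\ell$-dimensional subspace of
$\mathbb C[\mu]/(\mu^{2\ell})$. Let
$\Theta=X\mu+\sum_{2\le l<2\ell}\Theta_l\mu^l$, where
$|\Theta_l|\le C_0|X|$. If $|X|$ is large, there is $h\in\cH$ such that
\[
e^{\Theta}h\equiv\mu^\ell+\sum_{l<\ell}c_l\mu^l \pmod{\mu^{2\ell}},
\qquad c_l=O(|X|^{-1}).
\]
The constants depend only on $\cH$ and $C_0$.
\end{lemma}

\begin{proof}
Choose a basis $h_1,\dots,h_\ell$ of $\cH$ with
$h_m=\mu^{s_m}(1+O(\mu))$ and distinct $s_m<2\ell$. In the variable
$\eta=X\mu$,
\[
X^{s_m}e^\Theta h_m\equiv\eta^{s_m}e^\eta+O(|X|^{-1})\pmod{\eta^{2\ell}},
\]
coefficient by coefficient. Put $t_m=2\ell-1-s_m$. For $0\le l<\ell$, the
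coefficient of $\eta^{2\ell-1-l}$ in $\eta^{s_m}e^\eta$ is
\[
\frac{t_m(t_m-1)\cdots(t_m-l+1)}{t_m!}.
\]
The determinant of this $\ell\times\ell$ matrix is the Vandermonde
determinant of the $t_m$ divided by $\prod_m t_m!$, so it is nonzero. For
large $|X|$, a combination of the series $X^{s_m}e^\Theta h_m$ with bounded
coefficients therefore equals $\eta^\ell+\sum_{l<\ell}O(1)\eta^l$. It
remains to divide by $X^\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-2}]
The first assertion is Corollary \ref{cor-adm}. Let $u^{(m)}$ and $\cD_m$
be the potential and the Darboux matrix of the $m$-th step. Put
$\cT_m=\cD_m\cdots\cD_1$, with $\cT_0$ the identity. Tildes denote the same
objects for the chain of background steps at the same sequence of end
points. By Lemma \ref{lem-back}, each $\tilde u^{(m)}$ is a periodic wave
with the parameters of $u$. All potentials and all coefficients of the
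Darboux matrices are bounded in $(n,t)$, because the sphere of lines is
compact.

{\em Step 1: encoding the chain.} Fix an admissible $\lambda_j$. Let $\cO$
be the ring of analytic germs at $\mu=0$ and let $\cO_+$ be its even part.
We regard $\cO_+$ as the ring of germs in $w=\mu^2$, or equivalently in
$\lambda-\lambda_j$. For each $(n,t)$ define $\cS:\cO\to\cO_+^2$ by
\[
\cS g=\frac{g(\mu)\Phi_n(t,\mu)-g(-\mu)\Phi_n(t,-\mu)}{2\mu}.
\]
This map is $\cO_+$-linear. Its matrix in the basis $1,\mu$ has the
determinant $\det[\Phi(\mu),\Phi(-\mu)]/(2\mu)$. By Lemma \ref{lem-floq},
$\cS$ is invertible, and each Taylor coefficient of $\cS$ and $\cS^{-1}$ is
bounded in $(n,t)$. Let $\Theta=np(\mu)+t\Omega(\mu)$. For every fixed
$h\in\cO$, the germ $\cS(e^\Theta h)$ solves \eqref{lax}.

Let $\ell$ be the number of steps at $\lambda_j$ among the first $m$. Then
$\det\cT_m$ is $w^\ell$ times a unit independent of $(n,t)$. Define
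\[
\cH_m=\{h\in\cO:\ \cT_m\cS(e^\Theta h)\in w^\ell\cO_+^2\}.
\]
The germ $\cT_m\cS(e^\Theta h)$ solves \eqref{lax} for $u^{(m)}$, so its
order of vanishing is the same for all $(n,t)$. Hence $\cH_m$ does not
depend on $(n,t)$. In terms of the adjugate matrix,
\[
\cS(e^\Theta\cH_m)=(\operatorname{adj}\cT_m)\,\cO_+^2 .
\]
It follows that $\cH_m$ has codimension $\ell$ in $\cO$, that it contains
$\mu^{2\ell}\cO$, and that $\cH_m\subset\cH_{m-1}$.

A step at the other end point leaves this subspace unchanged. Suppose that
step $m$ is made at $\lambda_j$. The map
$h\mapsto w^{1-\ell}\cT_{m-1}\cS(e^\Theta h)$ is an $\cO_+$-linear bijection
of $\cH_{m-1}$ onto $\cO_+^2$. Let $\psi_m(h)$ be the value of the image at
$w=0$. It solves \eqref{lax} for $u^{(m-1)}$ at $\lambda_j$, and it
vanishes exactly when $h\in w\cH_{m-1}$. By definition,
\begin{equation}\label{rec}
\cH_m=\{h\in\cH_{m-1}:\ \cD_m(\lambda_j)\psi_m(h)=0\}.
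\end{equation}

{\em Step 2: the background chain.} We show by induction that
\begin{equation}\label{Htilde}
\tilde\cH_m=\mu^\ell\cO .
\end{equation}
Let step $m$ be made at $\lambda_j$ and let
$\tilde\cH_{m-1}=\mu^{\ell-1}\cO$. Then
$\tilde\psi:=\tilde\psi_m(\mu^\ell)$ is nonzero. Since
$(e^\Theta-1)\mu^\ell\in\mu^{\ell+1}\cO=w\tilde\cH_{m-1}$, the vector
$\tilde\psi$ is the coefficient of $w^{\ell-1}$ in
$\tilde\cT_{m-1}\cS(\mu^\ell)$. It is therefore bounded in $(n,t)$, so it is
the eigenfunction of the background step. Now \eqref{rec} gives
$\tilde\cH_m=\mathbb C\mu^\ell+\mu^{\ell+1}\cO$, which is \eqref{Htilde}.

The operator $\cS^{-1}w^{\ell-1}\tilde\cT_{m-1}^{-1}$ has Taylor
coefficients bounded in $(n,t)$. It maps the constant germ $\tilde\psi$ to
$\mu^\ell+O(\mu^{\ell+1})$. Hence $|\tilde\psi|\ge c>0$ for all $(n,t)$.

{\em Step 3: comparison.} Put $\varepsilon=(1+|n|+|t|)^{-1}$. We prove by
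induction that $u^{(m)}-\tilde u^{(m)}$ and the coefficients of
$\cD_m-\tilde\cD_m$ are $O(\varepsilon)$. By boundedness, it suffices to
consider small $\varepsilon$.

Let step $m$ be made at $\lambda_j$. The Taylor coefficients of $\Theta$
are $O(|n|+|t|)$, and the first one is $X$. By Lemma \ref{lem-X}, we may
apply Lemma \ref{lem-attr} to $\cH_m/\mu^{2\ell}\cO$. For the given
$(n,t)$, it provides $h\in\cH_m$ with
\[
e^\Theta h=\mu^\ell+\sum_{l<\ell}O(\varepsilon)\mu^l .
\]
The vector $\psi_m(h)$ is the coefficient of $w^{\ell-1}$ in
$\cT_{m-1}\cS(e^\Theta h)$. By the induction hypothesis,
$\psi_m(h)=\tilde\psi+O(\varepsilon)$ at this point $(n,t)$. This vector is
nonzero, and it spans $\ker\cD_m(\lambda_j)$ by \eqref{rec}. Since
$|\tilde\psi|\ge c$, the lines which define the two steps are
$O(\varepsilon)$ apart. The DT depends smoothly on the line and on the
potential, so the induction is complete. The last step gives
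\eqref{decay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-3}]
On the sphere, $|\Xi-uZ|\le\sqrt{1+|u|^2}$. Hence \eqref{DT} gives
\[
|\hat u|\le|u|\cosh\gamma+\sqrt{1+|u|^2}\,\sinh\gamma=\sinh(\arsinh|u|+\gamma).
\]
For real $\lambda_0$ this is \cite[Lemma 3.5]{AK}. If $u\ne0$, equality
holds only at
\[
(Z,\Xi)=\frac{(-|u|,\,u/|u|)}{\sqrt{1+|u|^2}},
\]
and if $u=0$ it holds for $Z=0$. Iteration gives \eqref{bound}. Equality in
\eqref{bound} at $(n_0,t_0)$ is equivalent to equality there at every step.
This can be arranged, because a solution of \eqref{lax} is determined by
its value at $(n_0,t_0)$ and that value is arbitrary. Finally,
$\arsinh|u_n(t)|\le(\gamma_1+\gamma_2)/2$, with equality at $n=t=0$ when
$\xi_0=0$. This gives \eqref{height}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-1}]
By Corollary \ref{cor-adm} and Lemma \ref{lem-spec}, only the last
assertion remains. Write $\lambda_0=e^{\tau_0/2}$ and let $L_n$ be
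evaluated at $\tau_0$ and $t=0$. Then
$\psi_n(t)=e^{i\omega t\sigma_3}e^{itL_n}\psi_n(0)$. The function
$z_n(t)=e^{-2i\omega t}\hat u_n(t)$ is the image of the path
$t\mapsto\mathbb Ce^{itL_n}\psi_n(0)$ on the sphere under the map
\eqref{DT} with $u=U_n$.

This map is the restriction of a real affine map of rank two, so it is at
most two-to-one. A path of diameter at least $\delta$ contains three points
at mutual distances at least $\delta/4$. Since $U$ is bounded, compactness
shows that the image of such a path has diameter at least $c(\delta)>0$,
uniformly in $n$.

If $\hat u$ is a rogue wave, then some $z_n$ is not constant, each $z_n$
has a limit as $t\to\infty$, and the diameter of $z_n(\mathbb R)$ tends to
zero as $|n|\to\infty$. If $\psi_n(0)$ is an eigenvector of $L_n$ for one
$n$, it is so for all $n$ by \eqref{Leq}, and all $z_n$ are constant.
Suppose that it is not an eigenvector. There are three cases.

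If $Q(\tau_0)>0$, the path is periodic and not constant. Then $z_n$ has no
limit.

If $Q(\tau_0)\notin[0,\infty)$, the path joins the two eigenlines of $L_n$.
Their distance is bounded below, because $L_n$ is bounded and has fixed
distinct eigenvalues. Hence the diameters do not tend to zero.

If $Q(\tau_0)=0$, then $\lambda_0=\pm\lambda_j$, and $\psi$ grows linearly
in $t$. The sign is immaterial, since
$(\lambda_0,\psi_n)\mapsto(-\lambda_0,(-1)^n\sigma_3\psi_n)$ preserves
\eqref{DT}. By \eqref{basis}, the path is spanned by
\[
(np'(0)+it+c_0)\,\Phi_n(0,0)+\partial_\mu\Phi_n(0,0)
\]
with a constant $c_0$. If $\Delta_j=0$, then $p'(0)\in i\mathbb R$ by Lemma
\ref{lem-X}. For each $n$, the path then passes through the line of
$c_0\Phi_n+\partial_\mu\Phi_n$ and tends to the line of $\Phi_n$, so the
diameters again do not tend to zero. If $\Delta_j\ne0$, then \eqref{decay}
holds and $z_n$ is not constant. In this case $\hat u$ is a rogue wave.
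\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-1}]
We first show that two consecutive background steps at $\lambda_j$ only
change the phase. By \eqref{Htilde}, $\tilde\cH_2=w\cO$, which means that
$\tilde\cT_2(\lambda_j)=0$. Each Darboux matrix satisfies
\[
\cD(-\lambda)=-\sigma_3\cD(\lambda)\sigma_3,\qquad
\overline{\cD(1/\bar\lambda)}=J\cD(\lambda)J^{-1},\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Hence $\tilde\cT_2$ vanishes at all four zeros of $\det\tilde\cD_1$. It
contains only the powers $\lambda^{-2},\dots,\lambda^2$, so
$\tilde\cT_2/\det\tilde\cD_1$ is independent of $\lambda$. The coefficients
of $\lambda^{\pm2}$ show that this matrix is
$-\operatorname{diag}(\lambda_j/\bar\lambda_j,\bar\lambda_j/\lambda_j)$.
Therefore $\tilde u^{(2)}=(\lambda_j/\bar\lambda_j)^2u$.

As the initial wave take $u$ if $N$ is even, and the result of one
background step if $N$ is odd. Choose a point $(n_0,t_0)$ where its squared
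modulus exceeds $r_-$. Such a point exists for $\gamma_2>0$ because
$\sn\alpha\ne0$; for $\gamma_2=0$ take any point. Apply the $N$ steps at
$\lambda_j$ which give equality in \eqref{bound} at this point. The height
there is at least $\sinh(N\gamma_j)$. It also exceeds $\sqrt{r_+}$, so the
result is not a periodic wave with the given parameters. After
multiplication by a constant phase, it satisfies \eqref{decay} with
$\tilde u=u$. Summing the square of \eqref{decay} over $n$ gives the
estimate in $\ell^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-2}]
Let $A=U_0$ and $a_+=\arsinh A$. The cnoidal wave has
$\omega=\cn\alpha/\dn^2\alpha$, $d=0$ and $r_+=A^2$. Hence
$\Delta_1=\Delta_2=G_{11}\omega/R$, which vanishes only at $\alpha=K$. Here
$\gamma_1=\gamma_2=a_+$, and the height \eqref{height} is
$\sinh2a_+=2A/\dn\alpha$.

The dnoidal wave has $\sigma=0$, $r_+=A^2$ and $r_-=k'^2A^2$. Both end
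points are admissible by Lemma \ref{lem-G}. With $a_-=\arsinh(k'A)$ we have
$\gamma_{1,2}=a_+\pm a_-$, $\cosh a_+=1/\cn\alpha$ and
$\cosh a_-=\dn\alpha/\cn\alpha$. The height \eqref{height} is
\[
\sinh(2a_+\pm a_-)=A\Big[\frac{2(\dn\alpha\pm k')}{\cn^2\alpha}\mp k'\Big].
\]
The identity $k^2\cn^2\alpha=\dn^2\alpha-k'^2$ turns this into
\eqref{magn}. All these heights exceed $A$, so the extremal solutions are
rogue waves by Theorem \ref{th-2}.
\end{proof}

\end{document}
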